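\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}

\title[Temporal connectivity of random geometric graphs: a short proof]
{A short proof of the temporal connectivity threshold for random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give each edge of a random geometric graph on $n$ points of the $d$-dimensional
torus an independent uniform time-stamp. Brandenberger, Donderwinkel, Kerriou,
Lugosi and Mitchell showed that the radius at which every vertex can reach every
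other along a path with increasing time-stamps is of order $n^{-1/(d+1)}$. We
give a short, elementary proof of their theorem, for the same soft connection
kernels and in all dimensions at once. Below the threshold, one exponentially
weighted count of paths rules out a temporal source. Above it, a greedy walk
along a single chain of boxes replaces their directed percolation argument.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{temporal graph} $\G=(G,(\tau_e)_{e\in E(G)})$ consists of a finite simple
graph $G$ and a \emph{time-stamp} $\tau_e\in[0,1]$ for each of its edges. One
thinks of an edge as a meeting, held at time $\tau_e$, at which news or an
infection can be passed on. Accordingly, a path is called \emph{temporal} if its
time-stamps are non-decreasing from the first edge to the last. A vertex from
which temporal paths lead to all other vertices is a \emph{temporal source}. If
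all vertices have this property then $\G$ is \emph{temporally connected}, and
otherwise it is \emph{temporally disconnected}.

Monotone paths in edge-ordered graphs go back to Chv\'atal and
Koml\'os~\cite{CK}. For random orderings, long monotone paths were studied by
Lavrov and Loh~\cite{LL} and Martinsson~\cite{Mar} in the complete graph, and by
Angel, Ferber, Sudakov and Tassion~\cite{AFST} in the Erd\H{o}s--R\'enyi graph.
Casteigts, Raskin, Renken and Zamaraev~\cite{CRRZ} proved that the latter becomes
temporally connected at edge probability $(3+o(1))\log n/n$; see Becker et
al.~\cite{Bec} and Broutin, Kam\v{c}ev and Lugosi~\cite{BKL} for components and
path lengths. Burova, Lugosi and Perarnau~\cite{BLP} and Burova and
Calvillo~\cite{BC} found that the scale $\log n/n$ also governs temporal
reachability in inhomogeneous random graphs.

This paper concerns the geometric model introduced by Brandenberger,
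Donderwinkel, Kerriou, Lugosi and Mitchell~\cite{BDKLM}, which behaves quite
differently. Fix $d\ge2$ and a measurable kernel $K:[0,\infty)\to[0,1]$, and let
$r_n>0$. The vertex set $\X_n=\{X_1,\dots,X_n\}$ consists of independent uniform
points of the torus $[0,1]^d$, whose Euclidean metric we write as $\|x-y\|$.
Given $\X_n$, each pair $xy$ is made an edge with probability $K(\|x-y\|/r_n)$,
independently of the other pairs. Giving the edges independent uniform
time-stamps in $[0,1]$ produces the \emph{temporal random geometric graph}
$\G_n$. We prove the following result, in which a.a.s.\ means with probability
tending to one as $n\to\infty$.

\begin{thm}[Brandenberger et al.~\cite{BDKLM}]\label{thm:main}
Assume that there are $\alpha,\beta>0$ for which
\begin{enumerate}[label=\textup{[\textbf{A\arabic*}]}]
\item\label{a1} $K(x)\ge\alpha$ whenever $x\le1$;
\item\label{a2} $K(x)\le\beta x^{-d}e^{-(x+1)\log(x+1)}$ whenever $x>1$.
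\end{enumerate}
Then the following hold for suitable constants $c_d,C_d>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{main:upper} If $r_n\le c_dn^{-1/(d+1)}$ for all large $n$, then
a.a.s.\ $\G_n$ is temporally disconnected. In fact, a.a.s.\ it has no temporal
source.
\item\label{main:lower} If $r_n\ge C_dn^{-1/(d+1)}$ for all large $n$, then
a.a.s.\ $\G_n$ is temporally connected.
\end{enumerate}
\end{thm}

As in~\cite{BDKLM}, the constants depend on the kernel: $c_d$ through $\beta$ and
$C_d$ through $\alpha$. Our proof gives explicit values for them, and failure
probabilities $\exp(-\Omega(n^{1/(d+1)}))$ in both parts. Part~\ref{main:lower}
uses only~\ref{a1}, and part~\ref{main:upper} needs only an exponential moment of
the kernel. We do not address the conjecture of~\cite{BDKLM} that the threshold
is sharp.

The proof of~\ref{main:upper} in~\cite{BDKLM} treats paths with many and with few
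edges separately, and handles the latter by rounding edge lengths and applying an
entropy estimate. We weight each path by the exponential of its Euclidean length,
after which all paths are counted by one exponential series. The proof
of~\ref{main:lower} in~\cite{BDKLM} divides the torus into boxes and prescribes in
advance the time window in which each box must be left. Most of these windows are
so short that a step fails with constant probability. The failures are then
bypassed using an inhomogeneous directed percolation model, analysed in the plane
by the FKG inequality and a contour count. We prescribe the boxes but not the
times. An unlucky step then only causes a delay, so there is nothing to bypass,
and it is enough to bound a sum of waiting times.

The ingredients are well known, and our contribution is to observe that they
suffice. Following the earliest available edge and adding up the waiting times is
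how Lavrov and Loh~\cite{LL} analyse the greedy increasing path in the complete
graph. Joining two vertices through a common neighbour is the ``2-hop approach''
of Casteigts et al.~\cite{CRRZ}. Exponential weights are the classical way to
bound the speed of a branching random walk or a spatial epidemic; see
Biggins~\cite{Big} and Mollison~\cite{Mol}. From~\cite{BDKLM} we keep the first
moment method for~\ref{main:upper} and the partition into well-populated boxes
for~\ref{main:lower}. The only result we quote is Chernoff's
bound~\cite[Theorem~2.1]{JLR}: a binomial random variable $Z$ with mean $\mu$
satisfies
\begin{equation}\label{eq:chernoff}
\p{Z\le\mu/2}\le e^{-\mu/8}.
\end{equation}

Section~\ref{sec:upper} bounds the probability of temporal connectivity from
above and proves~\ref{main:upper}. Section~\ref{sec:lower} bounds it from below
and proves~\ref{main:lower}.

\section{Upper bound: $\G_n$ has no temporal source}\label{sec:upper}

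Writing $\|\cdot\|_2$ for the Euclidean norm on $\R^d$, let
\[
M:=\int_{\R^d}K(\|z\|_2)\,e^{\|z\|_2}\,dz .
\]

\begin{prop}\label{prop:upper}
If $Mnr_n^{d+1}\le1/8$, then
\[
\p{\G_n\text{ has a temporal source}}\le ne^{-1/(8r_n)}+n2^{-d(n-1)}.
\]
\end{prop}

The bound in~\ref{a2} decays faster than any exponential, so $M\le M_0$ for some
$M_0=M_0(d,\beta)\in(0,\infty)$. Thus Proposition~\ref{prop:upper} gives
Theorem~\ref{thm:main}\,\ref{main:upper} with $c_d=(8M_0)^{-1/(d+1)}$.

\begin{proof}
Write $r=r_n$. Give a path $x_0x_1\cdots x_k$ the weight
$\prod_{j=1}^ke^{\|x_j-x_{j-1}\|/r}$, and let $W$ be the total weight of all
temporal paths in $\G_n$.

Fix distinct indices $i_0,\dots,i_k$. Given $\X_n$, the sequence
$X_{i_0},\dots,X_{i_k}$ is a temporal path with probability
$\frac1{k!}\prod_{j=1}^kK(\|X_{i_j}-X_{i_{j-1}}\|/r)$, since its $k$ edges must be
present and their time-stamps must come in the right order. For every point $x$ of
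the torus,
\[
\int_{[0,1]^d}K(\|x-y\|/r)\,e^{\|x-y\|/r}\,dy
=\int_{[-1/2,1/2]^d}K(\|z\|_2/r)\,e^{\|z\|_2/r}\,dz\le Mr^d .
\]
Integrating out $X_{i_k},\dots,X_{i_1}$ in turn, we see that this sequence
contributes at most $(Mr^d)^k/k!$ to $\E{W}$. There are at most $n^{k+1}$ choices
of indices, so
\[
\E{W}\le\sum_{k\ge0}n^{k+1}\frac{(Mr^d)^k}{k!}=ne^{Mnr^d}\le ne^{1/(8r)}.
\]

Suppose that $\G_n$ has a temporal source $u$. If some vertex is at distance at
least $1/4$ from $u$, then a temporal path from $u$ to that vertex has weight at
least $e^{1/(4r)}$, by the triangle inequality. By Markov's inequality,
$\p{W\ge e^{1/(4r)}}\le ne^{-1/(8r)}$. Otherwise, all vertices lie in the ball of
radius $1/4$ around $u$. Such a ball has volume at most $2^{-d}$, so the
probability that this happens for some vertex $u$ is at most $n2^{-d(n-1)}$.
\end{proof}

\section{Lower bound: all pairs are joined by temporal paths}\label{sec:lower}

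Let $b:=\lfloor(\alpha n/12)^{1/(d+1)}\rfloor$, and take $n$ large enough that
$b\ge1$. Note that \ref{a1} forces $\alpha\le1$.

\begin{prop}\label{prop:lower}
If \ref{a1} holds and $r_n\ge2\sqrt d/b$, then
\[
\p{\G_n\text{ is temporally disconnected}}\le3n^2e^{-\alpha b/4}.
\]
\end{prop}

Since $b\ge\frac12(\alpha n/12)^{1/(d+1)}$, Proposition~\ref{prop:lower} gives
Theorem~\ref{thm:main}\,\ref{main:lower} with
$C_d=4\sqrt d\,(12/\alpha)^{1/(d+1)}$.

The idea is to travel from one vertex to another through at most $b$ boxes of
side $1/b$, always taking the first edge that leads into the next box. A box holds
about $n/b^d$ vertices, so each step takes time of order $b^d/(\alpha n)$ and the
whole trip takes time of order at most $b^{d+1}/(\alpha n)\le1/12$. We first
analyse this walk without reference to geometry, and then choose the boxes.

\subsection{A greedy walk through a chain of sets}

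It is convenient to set $\tau_{xy}=\infty$ when $xy$ is not an edge. We write
$|I|$ for the length of an interval $I$.

\begin{lem}\label{lem:greedy}
Let $k\ge1$ and $m>0$, and let $V_0=\{u\},V_1,\dots,V_k,V_{k+1}=\{v\}$ be disjoint
finite sets with $|V_i|\ge m$ for $1\le i\le k$. Suppose that the pairs $xy$ with
$x$ and $y$ in consecutive sets carry independent time-stamps
$\tau_{xy}\in[0,1]\cup\{\infty\}$ such that
\[
\p{\tau_{xy}\in I}\ge\alpha|I|\qquad\text{for every interval }I\subseteq[0,1].
\]
Then the probability that no temporal path leads from $u$ to $v$ is at most
$2^ke^{-\alpha m/4}+e^{-\alpha^2m/16}$.
\end{lem}

\begin{proof}
Start from $x_0=u$ at time $t_0=0$. For $i=1,\dots,k-1$, let $t_i$ be the smallest
of the time-stamps $\tau_{x_{i-1}y}$, $y\in V_i$, that lie in $(t_{i-1},1]$, and
let $x_i$ be the first $y$, in a fixed order, that attains it. If there is no such
time-stamp, let $t_i=1$ and let $x_i$ be the first vertex of $V_i$. Whenever
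$t_{k-1}<1$, the path $x_0\cdots x_{k-1}$ is temporal and uses no time-stamp
larger than $t_{k-1}$.

Let $\F_i$ be the $\sigma$-algebra generated by the time-stamps inside
$V_0\cup\dots\cup V_i$. It determines the first $i$ steps of the walk and is
independent of all the remaining time-stamps. For $s\ge0$, the event
$t_i-t_{i-1}>s$ requires that the interval $(t_{i-1},t_{i-1}+s]$ lie in $[0,1]$
and that every $\tau_{x_{i-1}y}$ with $y\in V_i$ miss it. Given $\F_{i-1}$, these
misses are independent, and each has probability at most
$1-\alpha s\le e^{-\alpha s}$. Therefore
\[
\p{t_i-t_{i-1}>s\mid\F_{i-1}}\le e^{-\alpha ms}.
\]
With $\lambda=\alpha m/2$, it follows that
\[
\E{e^{\lambda(t_i-t_{i-1})}\mid\F_{i-1}}
\le1+\int_0^\infty\lambda e^{\lambda s}e^{-2\lambda s}\,ds=2 .
\]
Hence $\E{e^{\lambda t_{k-1}}}\le2^{k-1}$, and Markov's inequality gives
$\p{t_{k-1}>1/2}\le2^{k-1}e^{-\alpha m/4}$.

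If $t_{k-1}\le1/2$, then the walk extends to a temporal path
$x_0\cdots x_{k-1}\,y\,v$ through any $y\in V_k$ with
\[
\tau_{x_{k-1}y}\in(1/2,3/4]\qquad\text{and}\qquad\tau_{yv}\in(3/4,1].
\]
Given $\F_{k-1}$, the vertices $y\in V_k$ have this property independently, each
with probability at least $\alpha^2/16$. So the probability that none has it is at
most $e^{-\alpha^2m/16}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Partition the torus into $b^d$ boxes of side $1/b$, indexed in the natural way by
$\{1,\dots,b\}^d$, and set $m=4b/\alpha\ge4$. The number of vertices in a box is
binomial with mean $\mu=n/b^d\ge12b/\alpha=3m$. In particular $\mu/2\ge m+2$ and
$\mu/8\ge b$. By~\eqref{eq:chernoff}, the event $A_n$ that every box contains at
least $m+2$ vertices fails with probability at most $b^de^{-b}\le ne^{-b}$.

Condition on a point set $\X_n$ for which $A_n$ holds, and fix distinct
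$u,v\in\X_n$. Starting from the box of $u$, repeatedly move every coordinate of
the index one unit towards the corresponding coordinate for the box of $v$,
leaving alone those that already agree. This gives distinct boxes $Q_1,\dots,Q_k$
with $1\le k\le b$, $u\in Q_1$ and $v\in Q_k$. Two points in the same box, or in
consecutive boxes, differ by at most $2/b$ in each coordinate. They are therefore
at distance at most $2\sqrt d/b\le r_n$, and by~\ref{a1} they are adjacent with
probability at least $\alpha$.

Lemma~\ref{lem:greedy} thus applies to the sets
$V_i=(\X_n\cap Q_i)\setminus\{u,v\}$, $1\le i\le k$. It shows that on $A_n$,
\[
\p{\text{no temporal path leads from $u$ to $v$}\mid\X_n}
\le2^be^{-b}+e^{-\alpha b/4}\le2e^{-\alpha b/4},
\]
where we used $1-\log2>1/4\ge\alpha/4$. Summing over the ordered pairs $(u,v)$,
we conclude that $\G_n$ is temporally disconnected with probability at most
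$ne^{-b}+2n^2e^{-\alpha b/4}\le3n^2e^{-\alpha b/4}$.\qed

\begin{thebibliography}{99}

\bibitem{AFST}
O.~Angel, A.~Ferber, B.~Sudakov, and V.~Tassion.
Long monotone trails in random edge-labellings of random graphs.
\emph{Combinatorics, Probability and Computing}, 29(1):22--30, 2020.

\bibitem{Bec}
R.~Becker, A.~Casteigts, P.~Crescenzi, B.~Kodric, M.~Renken, M.~Raskin, and
V.~Zamaraev.
Giant components in random temporal graphs.
In \emph{APPROX/RANDOM 2023}, volume 275 of \emph{LIPIcs}, pages 29:1--29:17,
2023.

\bibitem{Big}
J.~D. Biggins.
Chernoff's theorem in the branching random walk.
\emph{Journal of Applied Probability}, 14(3):630--636, 1977.

\bibitem{BDKLM}
A.~Brandenberger, S.~Donderwinkel, C.~Kerriou, G.~Lugosi, and R.~Mitchell.
Temporal connectivity of random geometric graphs.
arXiv:2502.15274, 2025.

\bibitem{BKL}
N.~Broutin, N.~Kam\v{c}ev, and G.~Lugosi.
Increasing paths in random temporal graphs.
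\emph{The Annals of Applied Probability}, 34(6):5498--5521, 2024.

\bibitem{BC}
S.~Burova and F.~Calvillo.
Temporal inhomogeneous random graphs.
arXiv:2611.32717, 2026.

\bibitem{BLP}
S.~Burova, G.~Lugosi, and G.~Perarnau.
The temporal stochastic block model.
arXiv:2606.09488, 2026.

\bibitem{CRRZ}
A.~Casteigts, M.~Raskin, M.~Renken, and V.~Zamaraev.
Sharp thresholds in random simple temporal graphs.
\emph{SIAM Journal on Computing}, 53(2):346--388, 2024.

\bibitem{CK}
V.~Chv\'atal and J.~Koml\'os.
Some combinatorial theorems on monotonicity.
\emph{Canadian Mathematical Bulletin}, 14(2):151--157, 1971.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley-Interscience, New York, 2000.

\bibitem{LL}
M.~Lavrov and P.-S. Loh.
Increasing Hamiltonian paths in random edge orderings.
\emph{Random Structures \& Algorithms}, 48(3):588--611, 2016.

\bibitem{Mar}
A.~Martinsson.
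Most edge-orderings of $K_n$ have maximal altitude.
\emph{Random Structures \& Algorithms}, 54(3):559--585, 2019.

\bibitem{Mol}
D.~Mollison.
Markovian contact processes.
\emph{Advances in Applied Probability}, 10(1):85--108, 1978.

\end{thebibliography}

\end{document}
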